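# ON THE DUAL REPRESENTATION OF PRICES OF UNBOUNDED CLAIMS

Claude

*Autonomous unpublished manuscript*

A convex price of bounded claims is a supremum of penalized expectations precisely when it has the Fatou property. We determine what becomes of this theorem when the claims are unbounded and the price is finite.

On every solid space of random variables, the Fatou property is equivalent to a representation by *generic expectations*. These are suprema over closed convex sets of measures, in which a subset of first category is disregarded. On a Banach function space over a separable probability space, ordinary expectations always suffice if and only if the space carries no binary tree of a certain kind. They suffice on every Orlicz space, without any growth condition.

In incomplete markets generic expectations cannot be avoided. The weak super replication price of Biagini and Frittelli is the largest Fatou extension of the classical price of bounded claims. The smallest extension is a generic expectation. It is the cost of a hedge, and in stochastic volatility models it is not a supremum of expectations.

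**1. Introduction.** We ask when the price of an unbounded claim can be computed from pricing measures. The basic example is the super replication price $\hat f$ in an arbitrage-free market. If $M_1$ is the set of pricing measures and $f$ is bounded from below, then

$$\hat f=\sup_{Q\in M_1}E_Q[f]. \tag{1}$$

Biagini and Frittelli [3] showed that (1) breaks down for claims unbounded from below. They recovered a formula of this type by closing the cone of super-replicable claims in $L^1(Q)$, for each pricing measure $Q$ of finite generalized entropy.

That closure is defined through the measures. One would rather have a property of the price itself which forces the measures to exist. For bounded claims it is known: a convex price is a supremum of penalized expectations if and only if it is lower semicontinuous under dominated convergence [6, 12]. This is the Fatou property.

In [5] the same equivalence was stated for the Orlicz spaces attached to utility functions. Owari [18] observed that the argument was incomplete. Delbaen and Owari [11] proved the equivalence when the conjugate Young function satisfies the $\Delta_2$ condition. Gao, Leung and Xanthos [14] showed that it holds for all functionals with values in $(-\infty,+\infty]$ exactly when one of the two Young functions satisfies $\Delta_2$. Tantrawan and Leung [20] extended this criterion to lattices with a subsequence splitting property, and law invariant functionals are treated in [13]. To our knowledge, the case of *finite* prices has remained undecided on Orlicz spaces, and no criterion for it was known on general spaces.

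We settle this case. Theorem 2 gives a representation that is valid on every space of claims. Theorem 4, the main result, characterizes the Banach function spaces on which it reduces to a supremum of expectations. Theorem 6 shows that the statement of [5] is correct on every Orlicz space as soon as the price is finite on some ball. By [14] this proviso cannot be dropped, and we do not study functionals that violate it. Theorem 5 applies these ideas to the super replication prices of [3] and [9].

The use of points of continuity and the extraction of a tree follow patterns familiar from the theory of the Radon–Nikodym property [19]. Our tree is modelled on Rosenthal's stopping time space (see [2]).

Section 1 continues with the statements, their meaning for an investor with a utility function, and three examples. Section 2 deals with generic expectations and proves Theorems 2 and 6. Section 3 proves Theorem 4, and Section 4 compares the various super replication prices.

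1.1. *The setting and the results.* Fix a probability space $(\Omega,\mathcal F,P)$ and identify measures with their densities. A *space of claims* is a vector space $L$ with $L^\infty\subseteq L\subseteq L^0$ which is solid, that is, $|g|\le|f|$ and $f\in L$ imply $g\in L$. Put

$$L'\triangleq\{z\in L^1: zf\in L^1\text{ for all }f\in L\}.$$

A functional $\pi:L\to(-\infty,+\infty]$ has the *Fatou property* if $\pi(f)\le\liminf_n\pi(f_n)$ whenever $f_n\to f$ a.s. and $\sup_n|f_n|\in L$. A subset of $L$ is *order closed* if it contains the limits of such sequences of its elements. A *coherent price* is a finite, monotone, sublinear functional with $\pi(f+c)=\pi(f)+c$ for $c\in\mathbb R$.

We call $\pi$ *representable* if, for some $\alpha:L'\to(-\infty,+\infty]$,

$$\pi(f)=\sup_{z\in L'}\{E[zf]-\alpha(z)\},\qquad f\in L. \tag{2}$$

A representable functional is convex and has the Fatou property.

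DEFINITION 1. Let $\mathcal S$ be the family of nonempty convex sets $S\subseteq L'$ that are closed in $L^1$ and satisfy $\sup_{z\in S}E|zf|<\infty$ for every $f\in L$. Each $S\in\mathcal S$ is a complete metric space for the $L^1$ distance. Its *generic expectation* is

$$G_S(f)\triangleq\inf_{N}\ \sup_{z\in S\setminus N}E[zf],$$

where $N$ runs over the meager (first category) subsets of $S$.

THEOREM 2. *Let $L$ be a space of claims. A functional $\pi:L\to\mathbb R$ is convex and has the Fatou property if and only if, for some $\alpha:\mathcal S\to(-\infty,+\infty]$,*

$$\pi(f)=\sup_{S\in\mathcal S}\{G_S(f)-\alpha(S)\},\qquad f\in L. \tag{3}$$

*If $\pi$ is monotone and $\pi(f+c)=\pi(f)+c$, only sets of probability measures are needed.*

Formula (2) is the case of (3) in which the sets are singletons. To decide when singletons suffice we need a norm. A *Banach function space* is a space of claims $L\subseteq L^1$ with a complete lattice norm whose unit ball $B$ is closed under a.s. convergence. Then $L'$ is normed by $\|z\|'\triangleq\sup_{f\in B}E|zf|$.

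Let $\mathbb T$ be the set of nonempty finite words in $\{0,1\}$, and write $s\preceq t$ if $t$ extends or equals $s$. An *antichain* is a set of pairwise incomparable words.

DEFINITION 3. A Banach function space $L$ *carries a tree* if there are nonnegative $y_t\in L'$, $t\in\mathbb T$, with pairwise disjoint supports, such that:

(T1) $\sup_{t\in\mathbb T}\big\|\sum_{s\preceq t}y_s\big\|'<\infty$;

(T2) for every antichain $A$ there is a nonnegative $w\in B$ with $E[y_tw]\ge1$ for all $t\in A$.

One may think of $(E[y_tf])_{t\in\mathbb T}$ as a cash flow generated by the claim $f$ in a binomial model. Condition (T1) bounds the total paid along each path. Condition (T2) says that a unit payment at any stopping time can be financed by one claim.

THEOREM 4. *Let $L$ be a Banach function space and suppose that $L^1$ is separable. The following are equivalent:*

(a) *$L$ carries no tree;*

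(b) *every finite convex functional on $L$ with the Fatou property is representable;*

(c) *every order closed convex set with nonempty interior is $\sigma(L,L')$-closed, and every convex functional with the Fatou property that is finite on some ball is representable;*

(d) *for every coherent price $\pi$ with the Fatou property there is $z\in L'$ with $E[zf]\le\pi(f)$ for all $f\in L$.*

We turn to markets. Let $X$ be a locally bounded $\mathbb R^d$-valued semimartingale on $[0,T]$, under the usual conditions, with $\mathcal F=\mathcal F_T$. Let $K$ be the cone of terminal values of those stochastic integrals $H\cdot X$ that are bounded from below. Call $g\in K$ *maximal* if no other element of $K$ dominates it.

Let $M_1$ be the set of local martingale measures $Q\ll P$, and assume that the set $M_1^e$ of equivalent ones is not empty. On the space of claims

$$L_M\triangleq\bigcap_{Q\in M_1}L^1(Q)$$

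the following prices have been considered.

- The classical price is $\hat f\triangleq\inf\{x: x+g\ge f\text{ for some }g\in K\}$.
- The weak prices of [3] are $\hat f_{id}=\sup_{M_1}E_Q[f]$ and $\hat f_\Phi=\sup_{M_\Phi}E_Q[f]$. Here $M_\Phi$ consists of the $Q\in M_1$ with $E[\Phi(dQ/dP)]<\infty$. As in [3], the convex function $\Phi$ satisfies the growth condition $G(\Phi)$, and $M_\Phi\cap M_1^e\neq\varnothing$.
- A weight $w\ge1$ is *feasible* if it is integrable under some $Q\in M_1^e$. For $f\ge-w$, the price with credit line $w$ is $\hat f_w=\sup\{E_Q[f]:Q\in M_1^e,\ E_Q[w]<\infty\}$ ([9], Theorem 5.5).

The set $M_1$ is closed in $L^1$ and stable under countable mixtures. Hence $\sup_{M_1}E_Q|f|<\infty$ on $L_M$, so $M_1\in\mathcal S$, and we may define

$$\hat f_*\triangleq G_{M_1}(f),\qquad f\in L_M.$$

THEOREM 5. (a) *Among the finite convex functionals on $L_M$ that have the Fatou property and agree with $\hat f$ on $L^\infty$, the smallest is $\hat f_*$ and the largest is $\hat f_{id}$.*

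(b) *For every $f\in L_M$,*

$$\hat f_*=\min\{x: x+g-g_0\ge f\text{ for some }g,g_0\in K,\ g_0\text{ maximal}\}=\min_w\hat f_w\le\hat f_\Phi,$$

*where $w$ runs over the feasible weights with $f\ge-w$.*

(c) *A measure $Q\in M_1$ satisfies $E_Q[f]\le\hat f_*$ for all $f\in L_M$ if and only if $E_Q[g_0]=0$ for every maximal $g_0$.*

The hedges in (b) are the acceptable strategies of Delbaen and Schachermayer [8]. Their cost is known to be a supremum over a set of measures depending on the claim [8, 15]. The new points are that this cost is the least price compatible with the Fatou property, and that the dependence on the claim cannot be removed (Example 10).

1.2. *Claims measured by a utility function.* An investor with a concave increasing utility $u$ weighs losses by the Young function $\Psi(x)=u(0)-u(-x)$. The natural space of claims is then the Orlicz space [4]

$$L^\Psi\triangleq\{f:E[\Psi(c|f|)]<\infty\text{ for some }c>0\}.$$

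We allow $\Psi$ to depend on $\omega$, as it does for a state dependent utility, provided that $L^\infty\subseteq L^\Psi\subseteq L^1$.

Let $\Psi^*$ be the conjugate Young function. We recall from [17] that $(L^\Psi)'=L^{\Psi^*}$, and that on each bounded subset of this space $E[\Psi^*(c|z|)]\le1$ for some $c>0$. Thus, up to scaling, the probabilities in $(L^\Psi)'$ are those of finite generalized entropy.

THEOREM 6. *On every Orlicz space $L^\Psi$, over any probability space, statements* (b), (c) *and* (d) *of Theorem 4 hold.*

No condition on asymptotic elasticity is involved.

REMARK 7. The $\sigma(L,L')$-closure of a convex set $C\subseteq L$ is $L\cap\bigcap_Q\overline C^{\,Q}$, where $Q$ runs over the probabilities in $L'$ and the closures are taken in $L^1(Q)$. Indeed, if $z\in L'$ separates a point from $C$, take $dQ/dP$ proportional to $1+|z|$. Conversely, a functional separating in $L^1(Q)$ is given by an element of $L'$.

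This is the kind of closure used in [3]. By Theorem 6, for a convex subset of $L^\Psi$ with an interior point it is the smallest order closed convex superset. It can therefore be described without reference to any pricing measure.

1.3. *Examples.* Example 8 lists spaces without a tree. Examples 9 and 10 show that both alternatives in Theorem 4 occur.

EXAMPLE 8. If the norm of $L$ or of $L'$ is order continuous, then $L$ carries no tree.

In the first case, the norms $\|w1_{\{y_t>0\}}\|$ tend to zero along any infinite antichain. Since $(y_t)$ is bounded in $L'$, this contradicts (T2). In the second case, the sum of the $y_t$ along an infinite branch belongs to $L'$, so $\|y_t\|'\to0$ along that branch. But (T2) gives $\|y_t\|'\ge1$.

So Theorem 4 applies to Lorentz and Marcinkiewicz spaces. These include the weak $L^p$ spaces, $1<p<\infty$, which are natural for claims with Pareto tails.

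EXAMPLE 9. A rearrangement invariant space may carry a tree. Let $\Omega=[0,1]$ with Lebesgue measure, and enumerate $\mathbb T=\{t_1,t_2,\dots\}$. Take disjoint sets $A_k$ of measure $4^{-k^2}$ and put $x_{t_k}=2^{k^2}1_{A_k}$. For $\beta\in\{0,1\}^{\mathbb N}$, let $z_\beta$ be the sum of the $x_t$ over the initial words $t$ of $\beta$.

Write $\langle f,g\rangle=\int_0^1f^*g^*$, where $f^*$ is the decreasing rearrangement of $|f|$. This form is subadditive in each argument. The norm $\|f\|=\sup_\beta\langle f,z_\beta\rangle$ defines a rearrangement invariant Banach function space, and $\|z_\beta\|'\le1$.

We have $\langle x_{t_j},x_{t_k}\rangle=2^{-|j^2-k^2|}$, and these numbers have sum less than $1$ over all pairs $j\ne k$. An antichain $A$ meets each branch at most once. Hence $w=\frac12\sum_{t\in A}x_t$ satisfies $\|w\|\le1$, and $y_t=2x_t$ is a tree.

EXAMPLE 10. Let $X$ be continuous. Suppose there are continuous semimartingales $W^1,W^2$ with $[W^1]_t=[W^2]_t=t$, such that $W^1$ is a stochastic integral of $X$ and $[W^2,X]=0$. This is the case in a Brownian stochastic volatility model with positive volatility and correlation different from $\pm1$. We claim that $f\mapsto\hat f_*$ is not representable.

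Fix $Q\in M_1^e$. Under $Q$, the process $W^1$ and the local martingale part of $W^2$ are independent Brownian motions. Integrate $(T-t)^{-1/2}$ against each of them and take stochastic exponentials. Stop both when the first reaches $1/2$ or the second reaches $2$, which happens before $T$. Call the stopped processes $V$ and $Y$.

Up to a change of clock, this is the construction of [10], Theorem 2.1, also used in [3]. It gives

$$E_Q[V_T]<1,\qquad E_Q[Y_T]=E_Q[Y_TV_T]=1,\qquad Y_T>0.$$

Since $[Y,X]=0$, the measure $Y_T\cdot Q$ belongs to $M_1^e$. Under it $V_T-1\in K$ has mean zero, so $V_T-1$ is maximal. By Theorem 5(c), $E_Q$ is not dominated by the price $\hat f_*$.

Suppose that this price were representable. Being sublinear, it would be the supremum of the expectations it dominates. These form a subset of $M_1$ that is stable under countable mixtures. Every nonnull event has positive price, so by the Halmos–Savage theorem this subset would contain an equivalent measure. We have just excluded this.

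**2. Generic expectations.** In this section $L$ is any space of claims.

LEMMA 11. *Let $S\in\mathcal S$ and $f\in L$.*

(a) *The points of continuity of $z\mapsto E[zf]$ form a dense $G_\delta$ subset of $S$, and $G_S(f)$ is the supremum of $E[zf]$ over these points.*

(b) *$G_S(f)\le\sup_{z\in D}E[zf]$ for every dense subset $D$ of $S$.*

(c) *$G_S$ is finite and sublinear, and it has the Fatou property.*

(d) *If $S\subseteq L^1_+$ and $f$ is bounded from below, then $G_S(f)=\sup_{z\in S}E[zf]$.*

PROOF. Truncating $f$ exhibits $z\mapsto E[zf]$ as a pointwise limit of continuous functions. By Baire's theorem, its points of continuity form a dense $G_\delta$. The value at such a point does not exceed the supremum over any dense set. Complements of meager sets are dense, so (a) and (b) follow.

Countably many claims have a common dense set $D$ of points of continuity. For each of these claims, $G_S$ is the supremum over $D$. This and dominated convergence give (c).

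In case (d) the function is lower semicontinuous, so its supremum over any dense set equals its supremum over $S$. $\square$

The next lemma shows that generic expectations play the role of supporting hyperplanes.

LEMMA 12. *Let $\pi:L\to\mathbb R$ be convex with the Fatou property. Fix $f_0\in L$ and $\varepsilon>0$, and put*

$$\varphi(g)\triangleq\pi(f_0+g)-\pi(f_0)+\varepsilon,\qquad S\triangleq\{z\in L^1:E[zg]\le\varphi(g)\ \ \forall g\in L^\infty\}.$$

*Then $S\in\mathcal S$ and $G_S\le\varphi$ on all of $L$.*

PROOF. For $w\in L$ with $w\ge1$, the space $I_w\triangleq wL^\infty$ is the dual of $L^1(wP)$ under the pairing $E[zg]$. A sublevel set of $\varphi$ meets each ball of $I_w$ in a convex set that is closed under a.s. convergence, and such a set is weak* closed. By the Krein–Šmulian theorem, $\varphi$ is weak* lower semicontinuous on $I_w$.

Consider the $\varepsilon$-subdifferential of $\varphi|_{I_w}$ at $0$,

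$$S_w\triangleq\{z\in L^1(wP):E[zg]\le\varphi(g)\ \ \forall g\in I_w\}.$$

For a proper lower semicontinuous convex function and $\varepsilon>0$, the $\varepsilon$-subdifferential is nonempty, and its support function is the $\varepsilon$-directional derivative ([21], Theorem 2.4.11). That is,

$$\sup_{z\in S_w}E[zg]=\inf_{r>0}\frac{\varphi(rg)}{r},\qquad g\in I_w. \tag{4}$$

Now $S_w\subseteq S_1=S$, and the right side of (4) does not depend on $w$. So these two convex sets have the same support function on $L^\infty$. By the Hahn–Banach theorem, $S_w$ is dense in $S$ for the $L^1$ norm.

The function $\varphi$ is finite, convex and lower semicontinuous on the Banach space $I_w$. It is therefore bounded by a constant $c$ on some ball $\{|g|\le rw\}$. Testing $z\in S$ with $g=r\,\mathrm{sign}(z)(w\wedge n)$ gives $E[|z|w]\le c/r$. As $S$ is convex and closed in $L^1$, we conclude that $S\in\mathcal S$.

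Finally, let $g\in L$ and $w=1+|g|$. By Lemma 11(b),

$$G_S(g)\le\sup_{z\in S_w}E[zg]\le\varphi(g).\qquad\square$$

2.1. *Proofs of Theorems 2 and 6.*

PROOF OF THEOREM 2. Formula (3) implies convexity and the Fatou property, by Lemma 11(c).

Conversely, put $\alpha(S)=\sup_f\{G_S(f)-\pi(f)\}$, so that the right side of (3) is at most $\pi$. Given $f_0$ and $\varepsilon$, take $S$ from Lemma 12. For every $f$,

$$G_S(f)-G_S(f_0)\le G_S(f-f_0)\le\pi(f)-\pi(f_0)+\varepsilon.$$

Hence $G_S(f_0)-\alpha(S)\ge\pi(f_0)-\varepsilon$, which proves (3).

For the last statement, test $z\in S$ with large multiples of $-1_A$ and of $\pm1$. This gives $z\ge0$ and $E[z]=1$. $\square$

LEMMA 13. *Let $L$ be a Banach function space. Suppose that every $S\in\mathcal S$ contains some $z$ with*

$$E[zf]\le G_S(f)\qquad\text{for all }f\in L. \tag{5}$$

*Then statements* (b), (c) *and* (d) *of Theorem 4 hold.*

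PROOF. In Lemma 12, a point $z$ satisfying (5) gives

$$\pi(f)\ge\pi(f_0)-\varepsilon+E[z(f-f_0)],\qquad f\in L.$$

This proves (b). If $\pi$ is sublinear, every $z$ with finite penalty is dominated by $\pi$, so (b) implies (d).

Let $C$ be order closed and convex, with $0$ in its interior. Its gauge $p$ is finite and sublinear, and $\{p\le c\}=cC$ for $c>0$. Thus $p$ has the Fatou property. By (b), $C$ is $\sigma(L,L')$-closed.

Now let $\pi$ be convex, with the Fatou property, and finite on a ball. Every norm convergent sequence has a dominated subsequence converging a.s. Hence $\pi$ is norm lower semicontinuous, and so it is continuous on the interior of its domain. By convexity, $\{\pi\le c\}$ has nonempty interior whenever $c>\inf\pi$. These sets are $\sigma(L,L')$-closed, and the remaining sublevel sets are intersections of them. The Fenchel–Moreau theorem gives (2). $\square$

PROOF OF THEOREM 6. Let $S\in\mathcal S$. By the uniform boundedness principle, $S$ is bounded in $L^{\Psi^*}$. So for some $c>0$ the function

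$$N(z)\triangleq E[\Psi^*(c|z|)]$$

is at most $1$ on $S$. By Fatou's lemma it is lower semicontinuous. It therefore has a point of continuity $z\in S$.

Let $z_n\to z$ in $S$. Passing to a subsequence, we may assume that the convergence also holds a.s. Then

$$\liminf_n\Psi^*(c|z_n|)\ge\Psi^*(c|z|),\qquad N(z_n)\to N(z).$$

By Scheffé's argument, $\Psi^*(c|z_n|)$ converges in $L^1$.

Given $f\in L^\Psi$, choose $a>0$ with $E[\Psi(a|f|)]<\infty$. Young's inequality

$$ac|z_nf|\le\Psi^*(c|z_n|)+\Psi(a|f|)$$

shows that $(z_nf)$ is uniformly integrable, so $E[z_nf]\to E[zf]$.

Thus $z$ is a point of continuity for all claims simultaneously. Lemma 11(a) gives (5), and Lemma 13 applies. $\square$

**3. Trees as the only obstruction.** Throughout this section $L$ is a Banach function space. Theorem 4 follows from Lemma 13 and the next two propositions.

PROPOSITION 14. *If $L$ carries a tree, there is a coherent price with the Fatou property that dominates no functional $f\mapsto E[qf]$, $q\in L'$.*

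PROOF. By (T1), the $L^1$ norms of the $y_t$ are summable along each branch. So every word has extensions $t$ with $E[y_t]$ as small as we please. We may therefore select a copy of $\mathbb T$ above the word $1$, preserving order and incomparability, on which $E[y_t]\le4^{-|t|}$ after relabelling. Let $\Omega_0$ be the support of the vector originally attached to the word $0$. It has positive probability and is disjoint from the supports of the selected vectors.

For $\beta\in\{0,1\}^{\mathbb N}$, let $z_\beta$ be the sum of the $y_t$ over the initial words of $\beta$, and put

$$q_\beta\triangleq z_\beta+(1-E[z_\beta])\frac{1_{\Omega_0}}{P(\Omega_0)}.$$

These are probability densities. They are bounded in $L'$ and depend continuously on $\beta$ in $L^1$. Define

$$\pi(f)\triangleq\inf_N\sup_{\beta\notin N}E[q_\beta f],$$

where $N$ runs over the meager subsets of $\{0,1\}^{\mathbb N}$. A countable union of meager sets is meager, so $\pi$ is a coherent price with the Fatou property.

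Suppose that $E[qf]\le\pi(f)$ for all $f$. Testing with bounded $f$ shows that $q$ lies in the closed convex hull of the compact set $\{q_\beta\}\subseteq L^1$. Hence $q=\int q_\beta\,m(d\beta)$ for a Borel probability $m$.

There is a closed nowhere dense set $F$ with $m(F)>0$. Take an atom of $m$ if there is one. Otherwise take the complement of a dense open set of small measure.

Let $A$ be the antichain of minimal words that are not initial words of any element of $F$. Take $w$ from (T2). Reduce it on each support $\{y_t>0\}$, $t\in A$, so that $E[y_tw]=1$, and set it to zero elsewhere. Then $E[q_\beta w]$ equals $1$ for $\beta\notin F$ and $0$ for $\beta\in F$. Consequently

$$\pi(-w)=-1<-m(F^c)=E[-qw],$$

a contradiction. $\square$

For the converse we use standard facts on Polish spaces [16].

- Analytic sets have the Baire property. So a nonmeager analytic set is comeager in some nonempty open set.
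- If a subset of a product is Borel, the points at which its section is nonmeager form a Borel set.
- The preimage of a meager set under a continuous open map is meager.

"Generic" will mean "outside a meager set."

PROPOSITION 15. *Suppose that $L^1$ is separable and that some $S\in\mathcal S$ contains no $z$ satisfying* (5). *Then $L$ carries a tree.*

PROOF. By scaling we may assume that $S$ lies in the unit ball of $L'$. Both $S$ and $B$ are Polish for the $L^1$ distance.

*Step 1: A space in which mixtures of generic points are generic.* Let $\Theta$ be the set of Borel probabilities on $S$, with the Wasserstein distance $d$ of order one. It is Polish and its balls are convex. The barycenter $z_\theta\in S$ of $\theta\in\Theta$ is affine in $\theta$, and $\|z_\theta-z_{\theta'}\|_1\le d(\theta,\theta')$.

For $\kappa\in[0,1]$, the continuous map $(\theta,\theta')\mapsto\kappa\theta+(1-\kappa)\theta'$ is open. For $\kappa=0,1$ it is a projection. Otherwise, let $\vartheta$ be at distance less than $r$ from the mixture, and let $R$ be a transport kernel from the mixture to $\vartheta$ with cost less than $r$. Then

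$$\vartheta=\kappa\,\theta R+(1-\kappa)\,\theta'R,\qquad \kappa\, d(\theta,\theta R)+(1-\kappa)\,d(\theta',\theta'R)<r.$$

For $\theta\in\Theta$ and $f\in B$, define

$$e(\theta,f)\triangleq E[z_\theta f]-G_S(f).$$

This function is affine in $\theta$ and bounded by $2$ in absolute value. It is Borel, because $(z,f)\mapsto E[zf]$ is Borel, and $G_S(f)>c$ means that $\{z\in S:E[zf]>c\}$ is nonmeager.

By hypothesis, $\sup_{f\in B}e(\theta,f)>0$ for every $\theta$. The sets on which this supremum exceeds a given number are analytic. Hence there are $\delta>0$ and an open ball $U$ such that

$$\sup_{f\in B}e(\theta,f)\ge2\delta\qquad\text{for generic }\theta\in U. \tag{6}$$

*Step 2: The inductive statement.* Let $t_0$ be the empty word. Enumerate $\mathbb T=\{t_1,t_2,\dots\}$ in order of nondecreasing length, and put $\mathbb T_k=\{t_0,\dots,t_k\}$. At stage $k$ we shall have open balls $U^k_t\subseteq\Theta$ for $t\in\mathbb T_k$. For each $t\in\mathbb T_k\setminus\{t_0\}$ we shall also have a bounded $x_t\ge0$ and an integer $m_t\ge1$, which are never changed afterwards. Set

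$$h_t(f)\triangleq E[x_t(|f|\wedge m_t)].$$

For a possibly empty antichain $J\subseteq\mathbb T_k\setminus\{t_0\}$, let $I_k(J)$ be the set of $i\in\mathbb T_k$ such that no $s\in J$ satisfies $s\preceq i$. For $\boldsymbol\theta=(\theta_i)_{i\in\mathbb T_k}$, put

$$\Gamma^k_J(\boldsymbol\theta)\triangleq\inf_\lambda\,\sup_{f\in B}\bigg\{\sum_{s\in J}\lambda_sh_s(f)+\sum_{i\in I_k(J)}\lambda_i\,e(\theta_i,f)\bigg\}, \tag{7}$$

where $\lambda$ runs over the probability vectors on $J\cup I_k(J)$. The expression in braces is Lipschitz in $\lambda$, uniformly in $f$. So rational $\lambda$ suffice in (7), and each set $\{\Gamma^k_J\ge c\}$ is analytic.

Define $\delta_k=\delta(1+2^{-k})$, $\varepsilon_0=1$ and, for $k\ge1$,

$$\varepsilon_k=\min\bigg\{\frac{\varepsilon_{k-1}}2,\ \frac{\delta}{8m_{t_k}(1+\|x_{t_k}\|_\infty)}\bigg\}.$$

We require the following, where (iii) and (iv) concern $k\ge1$ only.

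(i) For every $J$, we have $\Gamma^k_J\ge\delta_k$ generically on $\prod_{i\in\mathbb T_k}U^k_i$.

(ii) Each $U_i^k$ has diameter at most $\varepsilon_k$.

(iii) $U^k_i\subseteq U^{k-1}_i$ for $i\in\mathbb T_{k-1}$, and $U^k_{t_k}\subseteq U^{k-1}_u$, where $u$ is the parent of $t_k$.

(iv) $P(x_{t_k}>0)\le\varepsilon_{k-1}$, and $E[(x_{t_k}-|z_\theta|)^+]\le\delta/(4m_{t_k})$ for all $\theta\in U^k_{t_k}$.

Stage $0$ is (6), after shrinking $U$.

*Step 3: From stage $k$ to stage $k+1$.* Write $t=t_{k+1}$ and let $u$ be its parent. Let the new variable $\theta_t$ range over $U^k_u$, and put

$$\Pi\triangleq\Big(\prod_{i\in\mathbb T_k}U^k_i\Big)\times U^k_u.$$

We first treat the antichains $J$ that do not contain $t$. If $u\notin I_k(J)$, then $\Gamma_J^{k+1}=\Gamma^k_J$. If $u\in I_k(J)$, then $I_{k+1}(J)=I_k(J)\cup\{t\}$. In that case, since $e$ is affine,

$$\lambda_ue(\theta_u,f)+\lambda_te(\theta_t,f)=(\lambda_u+\lambda_t)\,e\big(\kappa\theta_u+(1-\kappa)\theta_t,f\big)$$

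for some $\kappa\in[0,1]$, which may be taken rational when $\lambda$ is. The ball $U_u^k$ is convex and the mixture map is open. So, for a generic point of $\Pi$, the inequalities in (i) hold with $\theta_u$ replaced by each of these countably many mixtures. We conclude that

$$\Gamma^{k+1}_J\ge\delta_k\quad\text{generically on }\Pi,\qquad\text{for all antichains }J\not\ni t. \tag{8}$$

The remaining antichains are the sets $J\cup\{t\}$ with $u\in I_k(J)$. The expression defining $\Gamma^{k+1}_{J\cup\{t\}}$ is obtained from the one defining $\Gamma^{k+1}_J$ by replacing $e(\theta_t,f)$ with $h_t(f)$. We must choose $x_t$ and $m_t$ so that little is lost in this replacement.

Let $\mathcal D$ be the set of nonnegative rational valued simple functions over a countable algebra that generates $\mathcal F$ up to null sets. Fix a countable base of balls in $\Theta$. Call $(x,m,U')$ a *candidate* if $x\in\mathcal D$, $m\ge1$ is an integer, $U'\subseteq U^k_u$ is a basic ball, and

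$$P(x>0)\le\varepsilon_k,\qquad E[(x-|z_\theta|)^+]\le\frac\delta{4m}\quad\text{for all }\theta\in U'.$$

There are countably many candidates.

Fix a point of $\Pi$ at which all the inequalities (8) hold, and let $\eta=(\delta_k-\delta_{k+1})/2$. By the Lipschitz property in $\lambda$, there is a finite set $B_0\subseteq B$ such that these inequalities still hold with $B_0$ in place of $B$ and $\delta_k-\eta$ in place of $\delta_k$. We claim that some candidate satisfies

$$E[x(|f|\wedge m)]\ge e(\theta_t,f)-\eta\qquad\text{for all }f\in B_0. \tag{9}$$

By Lemma 11(a), the convex set

$$D=\{z'\in S:E[z'f]\le G_S(f)\text{ for all }f\in B_0\}$$

is dense in $S$. Choose finitely supported measures $\theta^n\to\theta_t$ carried by $D$. Write $z^n=z_{\theta^n}$ and $z=z_{\theta_t}$. Then $z^n\in D$, $z^n\to z$ in $L^1$, and

$$E\big[|z^n-z|\,|f|\big]\ge E[(z-z^n)f]\ge e(\theta_t,f),\qquad f\in B_0.$$

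Pick $c>0$ with $cE|f|\le\eta/4$ for all $f\in B_0$, and let $A_n=\{|z^n-z|>c\}$. Since $P(A_n)\to0$, we have $E[|zf|1_{A_n}]\to0$. So for large $n$ we have $\theta^n\in U^k_u$, $P(A_n)<\varepsilon_k$ and

$$E\big[|z^n|1_{A_n}|f|\big]\ge e(\theta_t,f)-\eta/2,\qquad f\in B_0.$$

Fix such an $n$. Choose $m$ so large that truncating $|z^n|$ and $|f|$ at $m$ costs at most $\eta/4$ in these inequalities. Then choose $x\in\mathcal D$, with $P(x>0)\le\varepsilon_k$, so close in $L^1$ to $(|z^n|\wedge m)1_{A_n}$ that (9) holds and $E[(x-|z^n|)^+]<\delta/(8m)$. A small basic ball $U'$ containing $\theta^n$ completes the candidate, and the claim is proved.

For a candidate $\gamma=(x,m,U')$, let $H_\gamma\subseteq\prod_{i\in\mathbb T_k}U_i^k$ be the set on which

$$\Gamma^{k+1}_{J\cup\{t\}}\ge\delta_{k+1}\qquad\text{for all }J\text{ with }u\in I_k(J),$$

when $x_t=x$ and $m_t=m$. These inequalities do not involve $\theta_t$, and $H_\gamma$ is analytic.

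By (9), the sets $H_\gamma\times U^k_u$ cover a comeager subset of $\Pi$. Hence some $H_\gamma$ is nonmeager, and so it is comeager in a product of balls $U_i^{k+1}\subseteq U^k_i$. For this $\gamma$ put $(x_t,m_t,U^{k+1}_t)=(x,m,U')$. The new product of balls is an open subset of $\Pi$, so (8) holds generically on it as well. Finally, shrink all the balls to obtain (ii). Stage $k+1$ is complete.

*Step 4: The tree.* Taking $\lambda$ concentrated on $J$ in (i) gives

$$\sup_{f\in B}\sum_{s\in J}\lambda_sh_s(f)\ge\delta \tag{10}$$

for every finite nonempty antichain $J$ and every probability vector $\lambda$ on $J$.

By (ii) and (iii), the barycenters of the elements of $U^k_t$ converge, as $k\to\infty$, to a point $\zeta_t\in S$. If $u$ is the parent of $t_{j+1}$, then $\|\zeta_{t_{j+1}}-\zeta_u\|_1\le\varepsilon_j$. For $s=t_k$, $k\geq1$, define

$$\tilde y_s\triangleq\Big(x_s\wedge\inf_{t\succeq s}|\zeta_t|\Big)\,1_{\{x_{t_j}=0\text{ for all }j>k\}}.$$

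These functions have disjoint supports. Therefore $\sum_{s\preceq t}\tilde y_s\le|\zeta_t|$, and (T1) holds.

Telescoping along the tree gives

$$E\Big[|\zeta_s|-\inf_{t\succeq s}|\zeta_t|\Big]\le\sum_{j\ge k}\varepsilon_j\le2\varepsilon_k.$$

Also $\sum_{j>k}P(x_{t_j}>0)\le2\varepsilon_k$. Together with (iv), this yields

$$E[x_s-\tilde y_s]\le\frac\delta{4m_s}+2\varepsilon_k(1+\|x_s\|_\infty)\le\frac\delta{2m_s}.$$

So the concave functionals $\tilde h_s(w)\triangleq E[\tilde y_s(w\wedge m_s)]$, defined for nonnegative $w\in B$, satisfy (10) with $\delta/2$ in place of $\delta$.

Let $J$ be a finite antichain. The set of vectors $(r_s)_{s\in J}$ such that $r_s\le\tilde h_s(w)$ for all $s\in J$, for some nonnegative $w\in B$, is convex and closed downwards. It contains the constant vector $\delta/4$. Otherwise separation in $\mathbb R^J$ would produce a probability vector $\lambda$ violating the inequality just obtained. So there is a nonnegative $w_J\in B$ with $\tilde h_s(w_J)\ge\delta/4$ for all $s\in J$.

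For an infinite antichain $A$, take finite sets $J_n\uparrow A$. By Komlós' theorem, suitable forward convex combinations of the $w_{J_n}$ converge a.s. to some $w$, which belongs to $B$. Concavity and bounded convergence give $\tilde h_s(w)\ge\delta/4$ for all $s\in A$.

Thus $y_t=4\tilde y_t/\delta$ satisfies (T1) and (T2). $\square$

PROOF OF THEOREM 4. Assume (a). By Proposition 15 the hypothesis of Lemma 13 holds, so (b), (c) and (d) follow. Clearly (c) implies (b), and we saw in the proof of Lemma 13 that (b) implies (d). By Proposition 14, (d) implies (a). $\square$

**4. Comparison of the super replication prices.** We use the following known facts.

- For $f$ bounded from below, (1) holds, and the infimum defining $\hat f$ is attained when it is finite [7].
- Every element of $K$ is dominated by a maximal one. An element $g\in K$ is maximal if and only if $E_Q[g]=0$ for some $Q\in M_1^e$. In that case such measures are dense in $M_1$ [7, 8].
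- An integral $H\cdot X$ that is bounded from below is a local martingale under each $Q\in M_1$ [1].
- For a feasible weight $w$, the set $\{Q\in M_1^e:E_Q[w]<\infty\}$ is dense in $M_1$ ([9], Corollary 5.13).
- The convex set $M_\Phi$ is dense in $M_1$, since the two sets have the same support function on $L^\infty$ ([3], Proposition 6).

PROOF OF THEOREM 5. (a) Both $\hat f_*$ and $\hat f_{id}$ are finite and convex, have the Fatou property, and agree with $\hat f$ on $L^\infty$. Let $\pi$ be any functional with these properties.

By (1), homogeneity and the Hahn–Banach theorem, an element $z\in L^1$ belongs to $M_1$ if and only if $E[zg]-\hat g$ is bounded from above over $g\in L^\infty$. So the set $S$ of Lemma 12, at $f_0=0$, is $M_1$. Thus $\hat f_*\le\pi(f)+\varepsilon$ for every $\varepsilon>0$.

For the upper bound, take $w=1+|f|$. As in the proof of Lemma 12, $\pi$ is weak* lower semicontinuous on $I_w$. Hence

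$$\pi(f)=\sup_z\{E[zf]-\alpha(z)\},\qquad \alpha(z)=\sup_{g\in I_w}\{E[zg]-\pi(g)\}\ge0.$$

If $\alpha(z)<\infty$, then $z\in M_1$. Therefore $\pi(f)\le\hat f_{id}$.

(b) Let $g_0$ be maximal. The function $Q\mapsto E_Q[g_0]$ vanishes on a dense subset of $M_1$. It therefore vanishes at each of its points of continuity, and so outside a meager set. It follows that

$$G_{M_1}(f+g_0)=G_{M_1}(f),\qquad f\in L_M. \tag{11}$$

In particular, $x+g-g_0\ge f$ with $g\in K$ implies $x\ge\hat f_*$.

Now super-replicate $1+|f|$ by a process $V=V_0+H\cdot X\ge1$, with $V_0$ constant and $g_0=V_T-V_0$ maximal. The claim $f+g_0$ is bounded from below. By (11), Lemma 11(d) and (1),

$$\hat f_*=\sup_{Q\in M_1}E_Q[f+g_0]=\widehat{f+g_0}. \tag{12}$$

The last price is attained by some $g\in K$. This proves the first equality in (b).

By Lemma 11(b) and the two density statements above, $\hat f_*\le\hat f_w$ and $\hat f_*\le\hat f_\Phi$. It remains to find a weight for which equality holds.

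Take $Q_0\in M_1^e$ with $E_{Q_0}[g_0]=0$, so that $V$ is a $Q_0$-martingale. Put $V^*=\sup_tV_t$. Choose $n_k\uparrow\infty$ with $E_{Q_0}[V_T1_{\{V^*>n_k\}}]\le2^{-k}$. Define

$$\tau_k=\inf\{t:V_t>n_k\}\wedge T,\qquad w\triangleq V_T+\sum_kV_{\tau_k}1_{\{V^*>n_k\}}.$$

By optional sampling $E_{Q_0}[w]<\infty$. So $w$ is feasible, and $f\ge-w$.

Let $Q\in M_1^e$ integrate $w$. The local martingale $V^{\tau_k}$ is dominated by $n_k+w$, so it is a $Q$-martingale. Hence

$$V_0=E_Q[V_T1_{\{V^*\le n_k\}}]+E_Q[V_{\tau_k}1_{\{V^*>n_k\}}].$$

The last term tends to zero, being the general term of a convergent series. Thus $E_Q[g_0]=0$. By (12), $E_Q[f]=E_Q[f+g_0]\le\hat f_*$, and therefore $\hat f_w\le\hat f_*$.

(c) Suppose that $E_Q$ vanishes on the maximal elements. Then the hedge in (b) gives $E_Q[f]\le\hat f_*$.

Conversely, suppose that $E_Q$ is dominated by the price $\hat f_*$, and let $g_0$ be maximal. By (11), the claim $-g_0$ has price zero, so $E_Q[g_0]\ge0$. The opposite inequality holds for every element of $K$. $\square$

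The dependence of $\hat f_w$ on the credit line, observed in [3], thus has a sharp lower bound. The bound $\hat f_*$ does not depend on preferences and is attained by a hedge. By Example 10 it need not be a supremum of expectations, and by Theorem 6 no finite convex price with the Fatou property behaves in this way on an Orlicz space.

## REFERENCES

[1] ANSEL, J.-P. and STRICKER, C. (1994). Couverture des actifs contingents et prix maximum. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 303–315.

[2] BANG, H. and ODELL, E. (1989). Isomorphic properties of the stopping time Banach space. In *Banach Space Theory. Contemp. Math.* **85**. Amer. Math. Soc., Providence, RI.

[3] BIAGINI, S. and FRITTELLI, M. (2004). On the super replication price of unbounded claims. *Ann. Appl. Probab.* **14** 1970–1991.

[4] BIAGINI, S. and FRITTELLI, M. (2008). A unified framework for utility maximization problems: An Orlicz space approach. *Ann. Appl. Probab.* **18** 929–966.

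[5] BIAGINI, S. and FRITTELLI, M. (2009). On the extension of the Namioka–Klee theorem and on the Fatou property for risk measures. In *Optimality and Risk: Modern Trends in Mathematical Finance* 1–28. Springer, Berlin.

[6] DELBAEN, F. (2002). Coherent risk measures on general probability spaces. In *Advances in Finance and Stochastics* 1–37. Springer, Berlin.

[7] DELBAEN, F. and SCHACHERMAYER, W. (1994). A general version of the fundamental theorem of asset pricing. *Math. Ann.* **300** 463–520.

[8] DELBAEN, F. and SCHACHERMAYER, W. (1997). The Banach space of workable contingent claims in arbitrage theory. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 113–144.

[9] DELBAEN, F. and SCHACHERMAYER, W. (1998). The fundamental theorem of asset pricing for unbounded stochastic processes. *Math. Ann.* **312** 215–250.

[10] DELBAEN, F. and SCHACHERMAYER, W. (1998). A simple counterexample to several problems in the theory of asset pricing. *Math. Finance* **8** 1–11.

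[11] DELBAEN, F. and OWARI, K. (2019). Convex functions on dual Orlicz spaces. *Positivity* **23** 1051–1064.

[12] FÖLLMER, H. and SCHIED, A. (2002). Convex measures of risk and trading constraints. *Finance Stoch.* **6** 429–447.

[13] GAO, N., LEUNG, D., MUNARI, C. and XANTHOS, F. (2018). Fatou property, representations, and extensions of law-invariant risk measures on general Orlicz spaces. *Finance Stoch.* **22** 395–415.

[14] GAO, N., LEUNG, D. and XANTHOS, F. (2019). Closedness of convex sets in Orlicz spaces with applications to dual representation of risk measures. *Studia Math.* **249** 329–347.

[15] HUGONNIER, J. and KRAMKOV, D. (2004). Optimal investment with random endowments in incomplete markets. *Ann. Appl. Probab.* **14** 845–864.

[16] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

[17] MUSIELAK, J. (1983). *Orlicz Spaces and Modular Spaces. Lecture Notes in Math.* **1034**. Springer, Berlin.

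[18] OWARI, K. (2014). Maximum Lebesgue extension of monotone convex functions. *J. Funct. Anal.* **266** 3572–3611.

[19] STEGALL, C. (1975). The Radon–Nikodym property in conjugate Banach spaces. *Trans. Amer. Math. Soc.* **206** 213–223.

[20] TANTRAWAN, M. and LEUNG, D. (2018). On closedness of convex sets in Banach lattices. Preprint.

[21] ZĂLINESCU, C. (2002). *Convex Analysis in General Vector Spaces*. World Scientific, River Edge, NJ.
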